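# Recognising Morse subgroups of mapping class groups and right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Kim gave partial algorithms that detect Morse subgroups of mapping class groups and right-angled Artin groups. We determine exactly when they can be replaced by complete algorithms. For right-angled Artin groups this happens if and only if the defining graph is chordal, and for mapping class groups if and only if the group is virtually free. For all but finitely many surfaces, we prove that being Morse and having finite index remain undecidable for subgroups promised to be undistorted, and that no partial algorithm detects undistorted subgroups. This answers Kim's two questions about undistorted subgroups.

## 1. Introduction

A subgroup $H$ of a finitely generated group $G$ is *Morse* if, for all $\lambda,\epsilon$, the $(\lambda,\epsilon)$-quasigeodesics with endpoints on $H$ stay uniformly close to $H$. It is *stable* if it is also hyperbolic. In every decision problem below, $G$ is fixed and $H$ is given by a finite tuple of words. A *partial algorithm* for a property halts exactly when $H$ has that property.

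Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures, and put $\xi(S)=3g-3+p$. The group $\operatorname{Mod}(S)$ may be either the ordinary or the extended mapping class group. Let $A_\Gamma$ be the right-angled Artin group of a finite graph $\Gamma$. The graph is *chordal* if it has no induced cycle $C_n$ with $n\ge4$. A *connected non-join* is always assumed to have at least two vertices.

### Previous results

Kim [K1] gave partial algorithms for being Morse in $\operatorname{Mod}(S)$, and in $A_\Gamma$ for $\Gamma$ a connected non-join. She proved that stability is decidable in these $A_\Gamma$, and for undistorted subgroups of $\operatorname{Mod}(S)$. For undistorted subgroups of toral relatively hyperbolic groups, she also decided both being Morse and having finite index. She asked:

1. Is there a complete algorithm for being Morse?
2. Can infinite index be detected for undistorted subgroups of $\operatorname{Mod}(S)$ or $A_\Gamma$?
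3. Is there a partial algorithm detecting undistorted subgroups of $\operatorname{Mod}(S)$?

Generation and finite index are classically undecidable in $F_2\times F_2$ [Mi], and hence in $A_\Gamma$ when $\Gamma$ has an induced square. The strongest recent results concern membership. Kapovich, Weidmann and Myasnikov [KWM] solved the membership problem for chordal $\Gamma$. Kazachkov [Ka] has now shown that it is undecidable for every other $\Gamma$, and in $\operatorname{Mod}(S)$ whenever $\xi(S)\ge2$. Yang and Zhang [YZ] used his construction to prove that free generation by integral matrices is undecidable.

These results do not settle the three questions. In particular, each undistorted subgroup of these groups has decidable membership problem.

### New results

**Theorem A.**

1. *In $\operatorname{Mod}(S)$, each of the properties "$H$ is Morse", "$H$ has finite index" and "$H$ is the whole group" is decidable if and only if $\xi(S)\le1$.*
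2. *In $A_\Gamma$, each of the last two properties is decidable if and only if $\Gamma$ is chordal. If $\Gamma$ is a connected non-join, the same holds for being Morse.*

Thus Kim's partial algorithm becomes a complete algorithm for chordal graphs, and for no others. The next two theorems answer questions 2 and 3 negatively.

**Theorem B.** *Let $G=\operatorname{Mod}(S)$ with $\xi(S)\ge5$, or let $G=A_\Gamma$, where $\Gamma$ is a connected non-join containing an induced join of two pentagons. There is a computable sequence of tuples in $G$, all of the same length, such that each tuple either*

* *generates $G$, or*
* *freely generates an undistorted subgroup that has infinite index and is not Morse.*

*The set of indices for which the second alternative holds is not recursively enumerable.*

So even among undistorted subgroups, no partial algorithm detects infinite index or failure to be Morse. The uniform membership problem for undistorted subgroups is also undecidable. As in [K1], the subgroup is promised to be undistorted, but no distortion constant is supplied. The theorem covers every closed surface of genus at least three.

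**Theorem C.** *For $G$ as in Theorem B, no partial algorithm detects undistorted subgroups. For $\xi(S)\ge2$, no partial algorithm detects distorted subgroups of $\operatorname{Mod}(S)$.*

We do not settle Theorem B for $2\le\xi(S)\le4$, or the decidability of stability for arbitrary subgroups of $\operatorname{Mod}(S)$.

There are two main constructions. Proposition 2.2 turns one membership question into a subgroup that either is a free product or collapses to the whole group. Proposition 5.1 encodes membership in a badly distorted subgroup using a quasi-isometrically embedded free subgroup of a direct product.

### Quoted results

**(K)** [Ka, Theorem 1.1] For every $n\ge5$, the group $A_{C_n}$ has a finitely generated free subgroup $U$ with undecidable membership problem. (For $n=5$, see also [YZ, Proposition 3.2].) Since the words representing elements of $U$ are recursively enumerable, the remaining words are not.

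**(P)** [KWM, Theorem 1.1 and Corollary 1.3] For chordal $\Gamma$, the uniform membership problem in $A_\Gamma$ is decidable, and one can compute a finite presentation of the subgroup generated by a given finite set.

**(X)** For $\xi(S)\ge2$, the curve graph $\mathcal C(S)$ is hyperbolic, and pseudo-Anosov elements are loxodromic and satisfy the weak proper discontinuity condition WPD [MM1, BF]. For a connected non-join $\Gamma$, the extension graph $\Gamma^e$ is hyperbolic, and $A_\Gamma$ acts on it acylindrically with loxodromic elements [KK1, KK2]. The vertices of $\Gamma^e$ are the conjugates of the standard generators, and two are adjacent when they commute.

**(M)** Morse subgroups are undistorted [Tr]. In the groups of (X), a subgroup is Morse if and only if it is stable or has finite index [K2, Tr, Ge]. Every infinite-order element of a stable subgroup of these groups is loxodromic [DT, KMT].

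## 2. From membership to generation

Let $G$ act on a connected graph $X$ that is $\delta$-hyperbolic in the four-point sense. Write $(x|y)_z$ for the Gromov product. Fix a vertex $o$ and a loxodromic WPD element $f$. Let $E(f)$ be the maximal virtually cyclic subgroup containing $f$.

For $x\in X$, let $\pi(x)$ be the set of integers $n$ minimising $d(x,f^no)$. Then $\pi(f^mx)=\pi(x)+m$, and there is a constant $D$ with the following properties.

* **(H1)** If $\pi(x)$ contains an integer $\le-D$ and $\pi(y)$ contains an integer $\ge D$, then $(x|y)_o\le D$.
* **(H2)** If $n\in\pi(x)$, then $d(o,x)\ge\frac12d(o,f^no)$.
* **(H3)** If $g\notin E(f)$, then $\pi(g\langle f\rangle o)$ has diameter at most $D$.

Property (H1) is the usual behaviour of projection to a quasigeodesic, and (H2) is the triangle inequality. Property (H3) is the standard consequence of WPD; see [BF, Proposition 6] and [BBF, §2.1].

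Call a subgroup $B$ *transverse* to $f$ if it is torsion-free and $\pi(Bo)$ is bounded. Then $B\cap E(f)=1$, since every infinite-order element of $E(f)$ has a nontrivial power in $\langle f\rangle$. A torsion-free subgroup with bounded orbits is transverse.

The next lemma is a form of standard ping-pong; compare [AD].

**Lemma 2.1.** *Let $\Omega=\Omega^{-1}\subset G$ contain $1$, and suppose $\pi(\Omega o)$ is bounded. Put $t=f^{2N}$. Call a product*
$$W=e_0t^{\varepsilon_1}e_1\cdots t^{\varepsilon_k}e_k\qquad(k\ge1,\ e_j\in\Omega,\ \varepsilon_j=\pm1)$$
*admissible if, for each $0<j<k$, either $e_j\notin E(f)$, or $e_j=1$ and $\varepsilon_j=\varepsilon_{j+1}$. For all sufficiently large $N$, every admissible product satisfies:*

*(a) $d(o,Wo)\ge3k$;*

*(b) if $e_0=1$, every geodesic from $f^{\varepsilon_1N}o$ to $Wo$ stays at distance at least $3$ from $o$.*

*Proof.* By (H3), some interval $[-\kappa,\kappa]$ contains $\pi(\Omega o)$ and all the sets $\pi(e\langle f\rangle o)$ with $e\in\Omega\setminus E(f)$. For $1\le j\le k$ put
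$$h_j=e_0t^{\varepsilon_1}\cdots e_{j-1}f^{\varepsilon_jN},\qquad x_j=h_jo.$$
Put $x_0=o$ and $x_{k+1}=Wo$.

The point $h_j^{-1}x_{j+1}$ is $f^{\varepsilon_jN}e_jf^{\varepsilon_{j+1}N}o$ if $j<k$, and $f^{\varepsilon_kN}e_ko$ if $j=k$. By admissibility, $\varepsilon_j\pi(h_j^{-1}x_{j+1})\subset[N-\kappa,\infty)$. Similarly, $\varepsilon_j\pi(h_j^{-1}x_{j-1})\subset(-\infty,\kappa-N]$. For large $N$, (H1) and (H2) therefore give
$$(x_{j-1}|x_{j+1})_{x_j}\le D,\qquad d(x_j,x_{j\pm1})\ge2D+2\delta+3.$$

We claim that $(x_0|x_{j+1})_{x_j}\le D+\delta$. This holds for $j=1$. If it holds for $j-1$, then
$$(x_0|x_{j-1})_{x_j}=d(x_{j-1},x_j)-(x_0|x_j)_{x_{j-1}}>D+\delta,$$
and the four-point inequality gives the claim for $j$. Hence $d(x_0,x_{j+1})\ge d(x_0,x_j)+3$, proving (a).

The same induction from the other end gives $(x_0|x_{k+1})_{x_1}\le D+\delta$. Thus $(x_1|x_{k+1})_{x_0}\ge3$, proving (b). ∎

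For $p$ in a free product $B*\langle t\rangle$, let $\|p\|$ be the number of letters $t^{\pm1}$ in its normal form. If $B$ is transverse, taking $\Omega=B$ gives
$$\langle B,t\rangle=B*\langle t\rangle,\qquad d(o,po)\ge\|p\|.\tag{1}$$

### The construction

Let $B$ be an infinite transverse subgroup. Let $Q=\langle s_1,\dots,s_m\rangle\le G$ contain $B$ and a nontrivial power of $f$. Put $\Sigma=\{1,s_1^{\pm1},\dots,s_m^{\pm1}\}$.

Each coset of $E(f)$ contains at most one element of $B$. We can therefore choose $a_1,\dots,a_{2m}\in B$ successively so that
$$a_i^{-1}\sigma a_j\notin E(f)\qquad(i\ne j,\ \sigma\in\Sigma).$$
Let $\Omega_0$ be the finite set of all $a_i^{-1}\sigma a_j$ and all $(a_i^{-1}\sigma)^{\pm1}$. Apply Lemma 2.1 to $\Omega=B\cup\Omega_0$, choosing $N$ so that $t\in Q$. For $b\in B$ write
$$[b]_i=a_i\,t\,b\,t^{-1}a_i^{-1}\in Q.$$

These choices are now fixed. Given $M\le B$ and $c\in B$, take copies $M_1,\dots,M_{2m}$ of $M$ and define
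$$\Phi:M_1*\cdots*M_{2m}*F(\zeta_1,\dots,\zeta_m)\longrightarrow Q$$
by
$$\Phi(\mu)=[\mu]_i\quad(\mu\in M_i),\qquad\Phi(\zeta_l)=[c]_{2l-1}\,s_l\,[c]_{2l}.$$
Denote its image by $H(M,c)$.

**Proposition 2.2.** *If $c\in M$, then $H(M,c)=Q$. If $c\notin M$, then $\Phi$ is injective, and for $b\in B$ we have $[b]_1\in H(M,c)$ if and only if $b\in M$.*

*Proof.* If $c\in M$, the image contains every $[c]_i$, and hence every $s_l$.

Suppose $c\notin M$. Write a nontrivial element $x$ of the domain as a reduced product of $M_i$-syllables and letters $\zeta_l^{\pm1}$. Apply $\Phi$ and merge adjacent brackets with the same index. This gives
$$\Phi(x)=[b_1]_{i_1}\sigma_1[b_2]_{i_2}\cdots\sigma_{r-1}[b_r]_{i_r},\qquad i_j\ne i_{j+1},\quad\sigma_j\in\Sigma.\tag{2}$$

A merged bracket involves at most three terms: the last bracket of one $\zeta$-letter, one syllable, and the first bracket of the next $\zeta$-letter. If both $\zeta$-letters contribute, they are mutually inverse, so the syllable is present. Each $b_j$ therefore has one of the forms
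$$c^{\pm1},\quad\mu,\quad c^{\pm1}\mu,\quad\mu c^{\pm1},\quad c^{\pm1}\mu c^{\mp1}\qquad(1\ne\mu\in M).\tag{3}$$
All of these are nontrivial because $c\notin M$. Expanding (2) thus gives an admissible product
$$\Phi(x)=e_0(tb_1t^{-1})e_1\cdots(tb_rt^{-1})e_r,\qquad b_j\in B\setminus\{1\},\quad e_j\in\Omega_0.\tag{4}$$
By Lemma 2.1, $\Phi(x)\ne1$.

Finally, suppose $\Phi(x)=[b]_1$ with $b\ne1$. Multiply (2) on the right by $[b^{-1}]_1$. If $i_r=1$, merge the last two brackets, and delete the result if it is trivial. If any bracket remains, we have an admissible product equal to $1$, which is impossible. So $r=1$ and $x\in M_1$, whence $b\in M$. ∎

## 3. Undecidability in Theorem A

For an essential proper subsurface $Y$ and curves $x,y$ cutting $Y$, let $d_Y(x,y)$ be the diameter of the union of their projections to $Y$. Write $d_\gamma$ when $Y$ is an annulus with core $\gamma$, and $T_\gamma$ for the Dehn twist. There is a constant $K$ with the following properties.

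* **(S1)** If every vertex of a geodesic from $x$ to $y$ in $\mathcal C(S)$ cuts $Y$, then $d_Y(x,y)\le K$ [MM2, Theorem 3.1].
* **(S2)** If $\gamma,\gamma',x$ pairwise cross, then $\min\{d_\gamma(\gamma',x),d_{\gamma'}(\gamma,x)\}\le K$ [Be, Theorem 4.3].
* **(S3)** If $x$ crosses $\gamma$, then $d_\gamma(x,T_\gamma^px)\ge|p|-K$ [MM2, §2.4].

In the next lemma, injectivity is due to Koberda [Ko]. We also need transversality, which we prove by an argument in the style of [CLM].

**Lemma 3.1.** *Let $\gamma_1,\dots,\gamma_n$, with $n\ge5$, form an induced cycle in $\mathcal C(S)$. Let $o$ cross every $\gamma_i$, and let $f$ be pseudo-Anosov. For all large $N$, the map $v_i\mapsto T_{\gamma_i}^N$ embeds $A_{C_n}$ as a subgroup transverse to $f$.*

*Proof.* For adjacent $i,j$, choose a curve $\eta_{ij}$ crossing $\gamma_i$ and disjoint from $\gamma_j$. Enlarge $K$ to bound all the defined distances $d_{\gamma_i}$ among $o$, the $\gamma$'s and the $\eta$'s. Take $N>6K$.

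Call $v_i$ *initial* in $b\in A_{C_n}$ if some shortest word for $b$ begins with $v_i^{\pm1}$. We prove by induction on length that every $b\ne1$ has an initial vertex $v_i$ such that $bo$ crosses $\gamma_i$ and
$$d_{\gamma_i}(o,bo)\ge N-4K.\tag{5}$$

First, $b$ has a shortest expression $v_i^pv_j^qb'$ in which $p\ne0$, $j$ is adjacent to $i$, and no initial vertex of $b'$ is equal or adjacent to $v_i$. Indeed, initial vertices commute, so there are at most two. If there is one, extract its maximal power and take $q=0$. If there are two, say $v_1,v_2$, extract maximal powers of both. Since $n\ge5$, the vertices $v_n,v_3$ do not commute, so they are not both initial in the remainder. Take $i=1$ if $v_n$ is not initial there, and $i=2$ otherwise.

Put $x=b'o$ and $\eta=\eta_{ij}$. If $b'\ne1$, induction gives a curve $\gamma_l$ crossing both $\gamma_i$ and $x$, with
$$d_{\gamma_l}(\gamma_i,x)\ge N-5K>K.$$
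By (S1), $x$ crosses $\gamma_i$. By (S2), $d_{\gamma_i}(\gamma_l,x)\le K$. Hence $d_{\gamma_i}(\eta,x)\le2K$. This also holds when $b'=1$.

The mapping class $h=T_{\gamma_i}^{Np}T_{\gamma_j}^{Nq}$ fixes $\gamma_i$, and satisfies $hx=bo$ and $h\eta=T_{\gamma_i}^{Np}\eta$. By (S3),
$$d_{\gamma_i}(o,bo)\ge d_{\gamma_i}(\eta,h\eta)-d_{\gamma_i}(o,\eta)-d_{\gamma_i}(h\eta,hx)\ge N-4K.$$
This proves (5), and with it injectivity.

Choose $m\ge D$, independently of $N$, so that $d(o,f^mo)-D\ge2+\max_i d(o,\gamma_i)$. Suppose $\pi(y)$ contains an integer $\ge2m$. By (H1), $(o|y)_{f^mo}\le D$, so
$$(f^mo|y)_o\ge d(o,f^mo)-D.$$
Every vertex of a geodesic from $f^mo$ to $y$ therefore crosses every $\gamma_i$. By (S1),
$$d_{\gamma_i}(o,y)\le d_{\gamma_i}(o,f^mo)+K\qquad\text{for all }i.$$
The same argument with $f^{-m}$ applies if $\pi(y)$ contains an integer $\le-2m$. These bounds do not depend on $N$. For large $N$, (5) thus forces $\pi(bo)\subset(-2m,2m)$ for all $b$. ∎

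**Corollary 3.2.** *Let $G=A_{C_n}$ with $n\ge5$, or let $G=\operatorname{Mod}(S)$ with $\xi(S)\ge2$ and put $n=5$. Then $G$ acts on a hyperbolic graph with a loxodromic WPD element $f$ and a subgroup $B\cong A_{C_n}$ transverse to $f$.*

*Proof.* A surface with $\xi\ge2$ contains an essential subsurface of type $S_{0,5}$ or $S_{1,2}$. In $S_{0,5}$, the five curves around cyclically consecutive pairs of punctures span an induced pentagon. The two surfaces have isomorphic curve graphs [Lu]. So Lemma 3.1 applies to $\operatorname{Mod}(S)$.

For $A_{C_n}$, take one oriented annulus for each vertex, and plumb two annuli once whenever their vertices are nonadjacent. Cap the boundary with once-punctured discs. The cores fill the resulting connected surface and form an induced $C_n$ in its curve graph.

By Lemma 3.1, suitable $N$th powers of their twists generate a copy $G$ of $A_{C_n}$. Since the cores fill, $G$ preserves no multicurve. An infinite irreducible subgroup contains a pseudo-Anosov element [Iv]; choose such an $f\in G$. Applying Lemma 3.1 again, with a large multiple of $N$, gives $B\le G$. ∎

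**Proof of Theorem A(1) and the second assertion of Theorem C.** If $\xi(S)\le1$, the group is virtually free. Every finitely generated subgroup is Morse, and its index can be computed by Stallings foldings in a free subgroup of finite index.

Now let $G$ be any group in Corollary 3.2, and take $U\le B$ from (K). Apply Proposition 2.2 with $Q=G$. All choices in that construction are fixed, so generators of $H(U,w)$ are computable from a word $w$ in $B$.

If $w\in U$, then $H(U,w)=G$. If $w\notin U$, then $H(U,w)$ is free, so it has infinite index because $G$ contains $\mathbb Z^2$. It also has undecidable membership problem, by the last assertion of Proposition 2.2. Since $G$ has solvable word problem, $H(U,w)$ is distorted, and therefore is not Morse.

An algorithm for any of the three properties would thus decide membership in $U$. A partial algorithm for being distorted would enumerate the words outside $U$. Both contradict (K). ∎

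**Proof of undecidability in Theorem A(2).** For $n\ge5$, we have just constructed computable tuples in $A_{C_n}$ that generate either the whole group or a subgroup of infinite index, with the alternative undecidable.

For $n=4$, such tuples are classical. There is a computable sequence of finite presentations $\langle x,y\mid R\rangle$, each defining a trivial or infinite group, with the alternative undecidable [Mi, §3]. The elements $(x,x)$, $(y,y)$ and $(r,1)$, for $r\in R$, generate a subgroup of $F_2\times F_2$ whose index is the order of that group.

If $C_n$ is induced in $\Gamma$, add all vertices outside $C_n$ to each tuple. The retraction $A_\Gamma\to A_{C_n}$ shows that the same alternative holds in $A_\Gamma$.

Suppose $\Gamma$ is a connected non-join. If $\Gamma\ne C_n$, the infinite-index subgroups contain a standard generator. This fixes a vertex of $\Gamma^e$, so they are not Morse by (M). If $\Gamma=C_n$, then $n\ge5$, and the preceding proof shows that they are not Morse. ∎

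## 4. The complete algorithm for chordal graphs

We first identify a certificate for infinite index, and then show how to check it.

**Lemma 4.1.** *Let $\Gamma$ be chordal. A finitely generated $H\le A_\Gamma$ has infinite index if and only if $g^{-1}Hg\cap\langle v\rangle=1$ for some $g\in A_\Gamma$ and some vertex $v$.*

*Proof.* Such a pair clearly implies infinite index. Suppose there is no such pair. We prove that the index is finite by induction on the number of vertices, the empty graph being trivial.

A nonempty chordal graph has a vertex $v$ whose link is complete. Thus $A_\Gamma$ is an HNN extension of $A'=A_{\Gamma\setminus v}$, with stable letter $v$, over a finitely generated abelian group. Let $T$ be its Bass–Serre tree.

Every edge of $T$ lies on the axis of a conjugate of $v$, and $H$ contains a nontrivial power of each such conjugate. So $H$ acts minimally. Since $H$ is finitely generated, $H\backslash T$ is finite. The edge stabilisers in $H$ are finitely generated, and therefore so are the vertex stabilisers.

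Each $g^{-1}Hg\cap A'$ is consequently finitely generated and satisfies our assumption inside $A'$. By induction it has finite index in $A'$. There are finitely many double cosets $HgA'$, and each is a finite union of cosets of $H$. Hence $H$ has finite index. ∎

**Lemma 4.2.** *For chordal $\Gamma$, one can decide whether $H\cap\langle v\rangle=1$, given a finitely generated $H\le A_\Gamma$ and a vertex $v$.*

*Proof.* Attach a new vertex $s$ adjacent only to $v$. The resulting graph $\Gamma^+$ is chordal, and
$$A_{\Gamma^+}=\langle A_\Gamma,s\mid[s,v]=1\rangle.$$
By Britton's lemma, the natural surjection $H*\langle s\rangle\to\langle H,s\rangle\le A_{\Gamma^+}$ is injective exactly when $H\cap\langle v\rangle=1$.

Use (P) to compute a finite presentation of $\langle H,s\rangle$. We can rewrite it on $s$ and the given generators of $H$. To do so, search for a homomorphism from the presented group onto $\langle H,s\rangle$ and apply Tietze transformations. Any such homomorphism is an isomorphism, since finitely generated residually finite groups are Hopfian.

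The natural surjection is injective exactly when all the resulting relators are trivial in $A_\Gamma*\langle s\rangle$. That group has solvable word problem. ∎

**Completion of the proof of Theorem A.** Let $\Gamma$ be chordal. Run coset enumeration for $H$. In parallel, enumerate the pairs $(g,v)$ and test whether $g^{-1}Hg\cap\langle v\rangle=1$. By Lemmas 4.1 and 4.2, exactly one search succeeds. This decides finite index.

Equality with $A_\Gamma$ is decidable by the membership algorithm in (P). For a connected non-join, Kim's algorithm [K1] decides stability. Together with the finite-index algorithm, it decides being Morse, by (M). ∎

## 5. Encoding membership without distortion

Let $A=A_{C_5}$, and let $U\le A$ be the subgroup in (K), with free basis $h_1,\dots,h_q$. Put $P=A*\langle\tau\rangle$. As before, $\|p\|$ counts the letters $\tau^{\pm1}$ in the normal form of $p$. On $P\times P$, put $\|(p_1,p_2)\|=\|p_1\|+\|p_2\|$. This function is symmetric and subadditive.

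We use two copies of the membership problem, one in each coordinate. Each coordinate counts the letters that the other may distort. A finite quotient then converts an unknown relation into membership of a known element.

**Proposition 5.1.** *There are a finitely generated free group $L$, a constant $C$, and an algorithm which, given a word $w$ in $A$, produces a homomorphism $\rho_w:L\to P\times P$ and an element $c_w\in P\times P$ such that:*

*(a) $c_w\in\rho_w(L)$ if and only if $w\in U$;*

*(b) if $w\notin U$, then $|x|_L\le C\|\rho_w(x)\|$ for all $x\in L$.*

*Proof.* Let $F=F^{(1)}*F^{(2)}$, where $F^{(i)}$ has basis $u_{i,1},\dots,u_{i,q},y_i,z_i$. Fix $1\ne a\in A$, and put $\lambda_j=\tau^ja\tau^j$ for $1\le j\le q+3$. Define $\theta_i:F\to P$ by
$$u_{i,l}\mapsto h_l,\qquad y_i\mapsto\lambda_1,\qquad z_i\mapsto w\lambda_1w^{-1},$$
and by sending the basis of the other factor bijectively to $\lambda_2,\dots,\lambda_{q+3}$. (A similar use of conjugation to turn membership into a relation appears in [YZ, Lemma 3.3].) Put $\theta=(\theta_1,\theta_2)$.

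Define $\chi:F\to\operatorname{Sym}(3)$ by $\chi(z_1)=(12)$ and $\chi(z_2)=(23)$, sending all other basis elements to $1$. Set
$$L=\ker\chi,\qquad\rho_w=\theta|_L,\qquad c_w=\theta([z_1,z_2]).$$
The group $L$ is independent of $w$ and has finite index in $F$. Note that $[z_1,z_2]\notin L$.

*Suppose $w\notin U$.* Let $x\in F$ be a reduced word with $n$ letters other than the $u_{i,l}^{\pm1}$. Then
$$\theta_i(x)=\alpha_0\lambda_{j_1}^{\varepsilon_1}\alpha_1\cdots\lambda_{j_n}^{\varepsilon_n}\alpha_n,\qquad\alpha_l\in A.$$
If $j_l=j_{l+1}$ and $\varepsilon_l=-\varepsilon_{l+1}$, then $\alpha_l$ has one of the forms
$$u,\quad w^{-1}uw\quad(1\ne u\in U),\qquad\text{or}\qquad uw,\quad w^{-1}u\quad(u\in U).$$
In each case $\alpha_l\ne1$. So whenever an interior $\alpha_l$ is trivial, the adjacent powers of $\tau$ merge to a nonzero power. The letters $a$ inside the $\lambda_j$ prevent any further reduction. Hence $\|\theta_i(x)\|\ge n$.

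Every letter of $x$ is counted for at least one value of $i$. Therefore
$$\|\theta(x)\|\ge|x|_F.$$
This proves (b), since $L$ has finite index. It also shows that $\theta$ is injective, so $c_w\notin\theta(L)$.

*Suppose $w\in U$.* Choose a word $\hat w_i$ in the $u_{i,l}$ with $\theta_i(\hat w_i)=w$, and put
$$k_i=z_i^{-1}\hat w_iy_i\hat w_i^{-1}.$$
Then $\theta_i(k_i)=1$, so both coordinates of $\theta([k_1,k_2])$ are trivial. Also $\chi(k_i)=\chi(z_i)$. Thus $[z_1,z_2][k_1,k_2]^{-1}$ belongs to $L$ and maps to $c_w$. ∎

## 6. Proofs of Theorems B and C

Let $G$ be as in Theorem B, with word length $|\cdot|$. Let $X$ be its curve graph or extension graph, and fix a loxodromic WPD element $f$. We need to show that the construction of Section 2 preserves the length estimate in Proposition 5.1.

For mapping class groups we use the following consequence of the distance formula [MM2, Theorem 6.12].

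* **(S4)** For each curve $o$ there is a constant $C$ such that, if $Y_1,\dots,Y_r$ are distinct subsurfaces cut by both $o$ and $go$, then
$$\sum_{j=1}^r d_{Y_j}(o,go)\le C(|g|+r).$$

The term $Cr$ accounts for projections below the threshold in that formula.

**Lemma 6.1.** *There are a vertex $o\in X$ and a subgroup $B\cong P\times P$ with bounded orbits that have the following property. Let $\Omega_0\subset G$ be finite and symmetric, and let $t=f^{2N}$ be given by Lemma 2.1 for $B\cup\Omega_0$. Then there is a constant $C$ such that every admissible product*
$$W=e_0(tb_1t^{-1})e_1\cdots(tb_rt^{-1})e_r,\qquad b_j\in B\setminus\{1\},\quad e_j\in\Omega_0,$$
*satisfies*
$$r+\sum_j\|b_j\|\le C|W|.\tag{6}$$

*Proof.* Below, $C$ denotes constants independent of $W$. Write $W=W_jb_jW_j'$ by cutting the product at $b_j$. Once $B$ and $o$ are chosen, Lemma 2.1(a) and the Lipschitz property of the orbit map give
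$$r\le C|W|,\qquad d(W_jo,W_lo)\ge6\quad(j\ne l).\tag{7}$$
It therefore suffices to bound $\sum_j\|b_j\|$ by $C(|W|+r)$.

*Mapping class groups.* The surface contains disjoint essential subsurfaces $Y_1,Y_2$, each with $\xi=2$. For $\xi(S)=5$, cut $S_{0,8}$, $S_{1,5}$ or $S_{2,2}$ along a suitable separating curve. Every surface of greater complexity contains an essential subsurface with $\xi=5$.

Regard the boundary components of $Y_i$ as punctures. Lemma 3.1 and (1) give an embedding $P\to\operatorname{Mod}(Y_i)$ and a curve $o_i$ in $Y_i$ with
$$d_{Y_i}(o_i,po_i)\ge\|p\|.$$
The generators of $A$ map to twist powers, and we may take the image of $\tau$ to preserve orientation and fix every puncture.

Lift this homomorphism to mapping classes of $S$ supported in $Y_i$, using the same twist powers for $A$ and any such lift for $\tau$. The two lifted groups commute. We obtain a homomorphism $P\times P\to G$ under which $(p_1,p_2)$ induces $p_i$ on $Y_i$, so it is injective. Let $B$ be its image, and let $o$ be an essential boundary curve of $Y_1$. Then $B$ fixes $o$.

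A curve that does not cut $Y_i$ is disjoint from $o_i$, and hence lies within distance $2$ of $o$. Both $W_j^{-1}$ and $W_j'$ are admissible products beginning with $t^{-1}$. With $\beta=f^{-N}o$, Lemma 2.1(b) and (S1) give
$$d_{Y_i}(\beta,W_j^{-1}o)\le K,\qquad d_{Y_i}(\beta,W_j'o)\le K.$$
Write $b_j=(b_{j,1},b_{j,2})$. Since $b_j$ preserves $Y_i$,
$$\begin{aligned}
d_{W_jY_i}(o,Wo)&=d_{Y_i}(W_j^{-1}o,b_jW_j'o)\\
&\ge d_{Y_i}(\beta,b_j\beta)-2K\\
&\ge\|b_{j,i}\|-2K-2d_{Y_i}(\beta,o_i).
\end{aligned}$$

For fixed $i$, the subsurfaces $W_jY_i$ are distinct. Indeed, $W_jY_i=W_lY_i$ would imply $d(W_jo,W_lo)\le2$, contrary to (7). Summing over $j$, applying (S4), and then summing over $i$ proves (6).

*Right-angled Artin groups.* Let $\Lambda\subset\Gamma$ be the induced join of two pentagons, so $A_\Lambda=A\times A$. Corollary 3.2 and (1) give an embedding $P\to A$ with $\|p\|\le C|p|_A$. Its square embeds $P\times P$ as a subgroup $B\le A_\Lambda$. Since $A_\Lambda$ is a retract of $G$, we have $\|b\|\le C|b|$ on $B$.

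Let $o$ be a vertex of $\Lambda$. Because $\Lambda$ is a join, every vertex $gvg^{-1}$ with $g\in A_\Lambda$ and $v\in\Lambda$ is within distance $2$ of $o$ in $\Gamma^e$. In particular, $Bo$ is bounded.

Represent $W$ by an edge path in the universal cover of the Salvetti complex. Use shortest words in $A_\Lambda$ for the $b_j$, and fixed words for the other factors. The other factors contribute at most $Cr$ edges.

A hyperplane dual to an edge $(g,gv)$ determines the vertex $gvg^{-1}$ of $\Gamma^e$, independently of the chosen edge. The subpath for $b_j$ crosses $|b_j|$ distinct hyperplanes, whose vertices lie within distance $2$ of $W_jo$. By (7), the hyperplanes obtained for different $j$ are distinct.

At least $\sum_j|b_j|-Cr$ hyperplanes are therefore crossed exactly once by the whole path. Each separates its endpoints. Thus $|W|\ge\sum_j|b_j|-Cr$, which proves (6). ∎

**Proposition 6.2.** *Let $B$ be as in Lemma 6.1. Let $Q\le G$ be finitely generated and contain $B$ and a nontrivial power of $f$. From a word $w$ in $A$, one can compute a tuple $X_w$ of fixed length such that:*

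* *if $w\in U$, then $X_w$ generates $Q$;*
* *if $w\notin U$, then $X_w$ freely generates an undistorted, non-Morse subgroup of infinite index in $G$.*

*Proof.* The group $B$ is torsion-free with bounded orbits, so it is transverse to $f$. Apply the construction of Section 2 with $M=\rho_w(L)$ and $c=c_w$. Let $X_w$ consist of the elements $[\rho_w(\ell)]_i$, for $\ell$ in a fixed basis of $L$ and $1\le i\le2m$, together with the $\Phi(\zeta_l)$.

By Propositions 2.2 and 5.1, this tuple generates $Q$ if $w\in U$. If $w\notin U$, it is a free basis of
$$H=H(M,c)\cong L^{*2m}*F(\zeta_1,\dots,\zeta_m).$$

In the latter case, let $x\ne1$ belong to this free product, and write $\Phi(x)$ as in (4). The word $x$ has at most $r-1$ letters $\zeta_l^{\pm1}$. By (3), each $b_j$ accounts for at most one $L$-syllable $\ell$, and then $\|\rho_w(\ell)\|\le\|b_j\|+2\|c_w\|$. Proposition 5.1(b) and (6) give
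$$|x|\le r+C\sum_j\bigl(\|b_j\|+2\|c_w\|\bigr)\le C_w|\Phi(x)|,$$
where $C_w$ is independent of $x$. So $H$ is undistorted in $G$.

Since $H$ is free and $G$ contains $\mathbb Z^2$, the index is infinite. Finally, $H$ contains a conjugate of a nontrivial element of $B$. That element has infinite order and is not loxodromic, so $H$ is not Morse by (M). ∎

**Proof of Theorem B.** Take $Q=G$ in Proposition 6.2 and enumerate the words $w$. The second alternative holds exactly when $w\notin U$. By (K), this set of words is not recursively enumerable. ∎

**Proof of Theorem C.** The second assertion was proved in Section 3. For the first, use (1) to choose a power $t_0$ of $f$ with $\langle B,t_0\rangle=B*\langle t_0\rangle$. Regard $U\le A$ as subgroups of the first factor of $B=P\times P$, and put
$$Q=\langle B,\ t_0Ut_0^{-1},\ t_0^2\rangle\ \le\ B*t_0Bt_0^{-1}*\langle t_0^2\rangle.$$
Retracting onto the middle factor shows that $t_0wt_0^{-1}\in Q$ if and only if $w\in U$. So the finitely generated subgroup $Q$ has undecidable membership problem, and is therefore distorted in $G$.

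Apply Proposition 6.2 to this $Q$. The subgroup $\langle X_w\rangle$ is undistorted exactly when $w\notin U$. A partial algorithm detecting undistorted subgroups would thus contradict (K). ∎
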